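\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{Causality in Time-Neutral Quantum Field Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kent showed by example that a cosmology with independently specified initial and final conditions can allow superluminal signalling. His example relies on a supply of entangled particles and on a final state tailored to them.

We show that in relativistic quantum field theory neither is needed. For every initial state and every final condition, the optimal probability of sending one of $M$ messages between spacelike separated laboratories is exactly $\kappa/(\kappa+M-1)$, where $\kappa$ is the condition number of the final condition. If the final state is a normalisable density matrix, and either boundary state has a finite exponential moment of the energy, much more holds. Local unitaries in any separated laboratories, however small and distant, can then enact any joint quantum gate to any accuracy, and exactly if both states have finite rank.

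In field theory, then, Minkowski causality singles out the standard time asymmetric theory: it holds if and only if the final condition is proportional to the identity.
\end{abstract}

\maketitle

\section{Introduction}

In ordinary quantum field theory, an experiment in one region cannot alter the statistics of an experiment in a spacelike separated region. The proof uses two facts. Operators in the two regions commute, and all final states are summed over with equal weight.

The second fact is given up in the time symmetric formalism of Aharonov, Bergmann and Lebowitz \cite{abl} and in the time-neutral cosmologies of Gell-Mann and Hartle \cite{gmh}. Hartle \cite{hartle} observed that probabilities for separated systems still factorise if neither boundary condition correlates them. Kent \cite{kent} constructed a cosmology in which a stream of pre- and post-selected singlets carries superluminal messages with high reliability. He suggested, without proof, that other final states with detectable regularities would also allow signalling.

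Much has since been learned about finite-dimensional systems. Bao, Bouland and Jordan \cite{bbj} showed that any non-unitary map induced by a final state allows signalling, given a suitably chosen shared entangled state, and bounded the capacity from below. Guryanova et al.\ \cite{guryanova} studied the boundary conditions that forbid signalling backwards in time. Ji, Regula and Wilde \cite{jrw} expressed the post-selected capacities of an entanglement-assisted channel in terms of Hilbert's projective metric. Ji, Lloyd and Wilde \cite{jlw} found exact one-shot capacities for signalling into the past through a noisy post-selected loop, when the receiver can leave a quantum memory for the sender.

In field theory, it is familiar from Fermi's two-atom problem that probabilities for a specified final state of the field need not be causal \cite{dfm}. It is also known that, in a Reeh--Schlieder state, selecting the outcome of a non-trivial local measurement changes the state at spacelike separation \cite{fv}. These facts do not say which final conditions allow signalling, or how reliable it can be.

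We answer both questions here, for observers who have only the field to work with. They share no prepared entanglement, no random number and no channel. Theorem~\ref{opt} gives the optimal success probability for every pair of boundary conditions. Theorem~\ref{local} gives the exact criterion for signalling from a specified laboratory. Theorem~\ref{gate} shows that a normalisable final state, with no regularities at all, allows any joint operation between arbitrarily small and distant laboratories. We borrow the amplification method of Ref.~\cite{jlw} and the projective distance of Ref.~\cite{jrw}, and our formulae have the same algebraic form as theirs. The resources those protocols take as given are here extracted from the field.

\section{Time-neutral field theories: assumptions and definitions}

The field is described in the Heisenberg picture, on a separable Hilbert space $\Hh$, by von Neumann algebras $\A(O)$ attached to open regions of Minkowski space. A \emph{laboratory} is a non-empty bounded open region. Two laboratories are \emph{separated} if their closures are spacelike separated. A prime on an algebra denotes its commutant, and $\|\cdot\|_2$ is the Hilbert--Schmidt norm.

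We make the following standard assumptions, which are reviewed in Ref.~\cite{yngvason}.
\begin{enumerate}
\item[(i)] The algebras increase with the region and commute at spacelike separation. They are covariant under translations $e^{iP\cdot y}$, with the spectrum of $P$ in the forward cone and a vacuum vector $\Omega$. The translates of any $\A(O)$ generate $B(\Hh)$.
\item[(ii)] Each $\A(O)$ is properly infinite. That is, it contains isometries $S_1,S_2,\dots$ with $S_j^*S_l=\delta_{jl}$ and $\sum_j S_jS_j^*=1$.
\item[(iii)] The algebra of a wedge $W$ is generated by those of the laboratories with closure in $W$. It is a factor of type III$_1$, and its commutant is the algebra of the opposite wedge $W'$ \cite{bw,driessler}.
\end{enumerate}

Assumption (iii) is needed only for Theorem~\ref{opt}, through the embezzlement theorem of van Luijk, Stottmeister, Werner and Wilming \cite{embezzle}. Write $\Phi_d=d^{-1/2}\sum_{b=1}^d\ket{bb}$, and $\mathbb{M}_d$ for the $d\times d$ matrices. Their theorem states that, for any $W$, $d$ and $\delta>0$, there are laboratories $O_1,O_2$ with closures in $W,W'$, and unitaries $u\in\mathbb{M}_d\otimes\A(O_1)$ and $v\in\mathbb{M}_d\otimes\A(O_2)$, acting on different copies of $\mathbb{C}^d$, such that
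\begin{equation}\label{emb}
\big\|\,uv\,(\ket{11}\otimes\Omega)-\Phi_d\otimes\Omega\,\big\|<\delta .
\end{equation}

The boundary conditions are an initial density matrix $\rho$ and a bounded positive operator $F$, with $\Tr(F\rho)>0$. The scale of $F$ is irrelevant, and the standard theory has $F=1$. We call $F$ \emph{normalisable} if $\Tr F<\infty$. Its \emph{condition number} is
\[
\kappa=\frac{\sup\operatorname{spec}F}{\inf\operatorname{spec}F}\in[1,\infty].
\]
Thus $\kappa=1$ exactly when $F\propto1$, while $\kappa=\infty$ for every normalisable $F$.

Following Kent, we treat the observers and their apparatus as a separate subsystem. Each laboratory has its own registers, which can be coupled to the local field by any unitary. The registers start uncorrelated with the field and, unless we say otherwise, with each other. They are subject to no final condition, so histories defined by their final readings decohere exactly.

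In a \emph{protocol}, Alice is given a message $x\in\{1,\dots,M\}$, with $M\ge2$, and applies a channel with Kraus operators $A_{xj}\in\A(O_A)$. In a separated laboratory, Bob makes a measurement with Kraus operators $B_{bl}\in\A(O_B)$. His outcome is either a guess $b\in\{1,\dots,M\}$ or a blank, $b=0$. We have $\sum_jA_{xj}^*A_{xj}=\sum_{b,l}B_{bl}^*B_{bl}=1$. The time-neutral probability rule \cite{abl,gmh} gives
\begin{equation}\label{rule}
p(b|x)=\frac{w(b|x)}{\sum_{b'}w(b'|x)},\qquad
w(b|x)=\sum_{j,l}\big\|F^{1/2}A_{xj}B_{bl}\,\rho^{1/2}\big\|_2^2 .
\end{equation}
We call the denominator the \emph{weight} of the experiment. The protocol \emph{signals} if $p(b|x)$ depends on $x$. Its \emph{success probability} and \emph{conclusive success probability} are
\[
P_{\rm s}=\frac1M\sum_xp(x|x),\qquad
P_{\rm c}=\frac1M\sum_x\frac{p(x|x)}{1-p(0|x)} .
\]
Each quantity is considered only when its denominators are non-zero.

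For a quantum message, Alice is given half of a pair in the state $\Phi_d$, and Bob must output a $d$-level system. The \emph{fidelity} is the probability that his output and the untouched half pass a test for $\Phi_d$.

Finally, we call a density matrix $\rho$ \emph{locally cyclic} if, for every laboratory $O$ and every $X\in B(\Hh)$, the operator $X\rho^{1/2}$ is a Hilbert--Schmidt limit of operators $B\rho^{1/2}$ with $B\in\A(O)$. We fix a unit eigenvector $\eta$ of $\rho$ with non-zero eigenvalue. Every operator $\ket{\xi}\bra{\eta}$ is then such a limit.

The vacuum and all states of bounded energy are locally cyclic. This is the Reeh--Schlieder theorem \cite{rs,borchers}, whose usual proof we adapt to mixed states.

\begin{lemma}\label{cyc}
If $\Tr(\rho\,e^{aP^0})<\infty$ for some $a>0$, then $\rho$ is locally cyclic.
\end{lemma}

\begin{proof}
Let $Z$ be a Hilbert--Schmidt operator orthogonal to $\A(O)\rho^{1/2}$. Take a laboratory $O_0$ with closure in $O$, and $B_1,\dots,B_n\in\A(O_0)$. The function
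\[
\Tr\big[Z^*e^{iP\cdot y_1}B_1\cdots e^{iP\cdot y_n}B_n\,e^{-iP\cdot(y_1+\dots+y_n)}\rho^{1/2}\big]
\]
vanishes for small real $y_j$. By the spectrum condition, and because $e^{aP^0/2}\rho^{1/2}$ is Hilbert--Schmidt, it extends analytically to all $y_j$ with small imaginary parts in the open forward cone. The extension is continuous up to the real boundary. The edge-of-the-wedge theorem \cite{sw} implies that it vanishes for all real $y_j$. By (i), $Z$ is therefore orthogonal to $B(\Hh)\rho^{1/2}$.
\end{proof}

\section{Superluminal signalling}

\subsection{An example}

The simplest time symmetric boundary conditions already allow reliable signalling. Let $\phi$ be a free scalar field in four dimensions, with $\rho=F=\ket{\Omega}\bra{\Omega}$. Take non-zero test functions $f,g\geq0$ supported in $O_A$ and $O_B$. The two-point function is strictly positive at spacelike separation, so $\gamma=\langle\phi(f)\phi(g)\rangle>0$.

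To send $x=\pm1$, Alice switches on a classical source, applying $e^{ix\lambda\phi(f)}$. Bob tosses a fair coin, with result $b=\pm1$, and applies $e^{-ib\mu\phi(g)}$. Here $\lambda,\mu>0$. Since $\langle e^{i\phi(h)}\rangle=e^{-\langle\phi(h)^2\rangle/2}$, Eq.~(\ref{rule}) gives
\[
w(b|x)=\tfrac12\exp\big[-\lambda^2\langle\phi(f)^2\rangle-\mu^2\langle\phi(g)^2\rangle+2xb\lambda\mu\gamma\big],
\qquad
p(x|x)=\frac1{1+e^{-4\lambda\mu\gamma}} .
\]
For strong sources, Bob's coin almost certainly shows Alice's message, whatever the distance between them.

\subsection{The optimal success probability}

We turn now to arbitrary fields and boundary conditions. Ratios of the form $\kappa/(\kappa+c)$ are read as $1$ when $\kappa=\infty$.

\begin{theorem}\label{opt}
For every initial state $\rho$, the supremum of $P_{\rm s}$ over all protocols and all pairs of separated laboratories is
\[
\frac{\kappa}{\kappa+M-1}.
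\]
The supremum of the fidelity for a $d$-level quantum message is $\kappa/(\kappa+d^2-1)$. Neither value increases if Alice's and Bob's registers are initially entangled.
\end{theorem}

We state the upper bound in a form that will be used again.

\begin{lemma}\label{upper}
If $F\le Y\le kF$ for some $Y\in\A(O_A)'$, then every protocol with sender in $O_A$ has $P_{\rm c}\le k/(k+M-1)$.
\end{lemma}

\begin{proof}
Put $y_b=\sum_l\Tr(YB_{bl}\rho B_{bl}^*)$. Since $\sum_jA_{xj}^*YA_{xj}=Y$, we have $w(b|x)\le y_b\le k\,w(b|x)$ for every $x$. With $q_b=y_b/(y_1+\dots+y_M)$, it follows that
\[
\frac{p(x|x)}{1-p(0|x)}\le\frac{q_x}{q_x+(1-q_x)/k}=\frac{kq_x}{1+(k-1)q_x}.
\]
The right side is concave in $q_x$, and the $q_x$ have average $1/M$. Jensen's inequality gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{opt}]
For the upper bounds we may suppose $\kappa<\infty$, and scale $F$ so that $1\le F\le\kappa$. Replacing a blank by a guess cannot lower $P_{\rm s}$, and without blanks $P_{\rm s}=P_{\rm c}$. Lemma~\ref{upper}, with $Y=\kappa\cdot1$, then gives the classical bound.

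For a quantum message, the standard theory leaves Bob's output uncorrelated with the untouched half, so the test is passed with probability $1/d^2$. With final condition $F$, the unnormalised probability of passing is thus at most $\kappa/d^2$, and that of failing is at least $1-1/d^2$. This gives the quantum bound. Both arguments are unchanged if the initial state includes entangled registers.

To approach the bounds, choose unit vectors $\xi_\pm$ such that $f_\pm=\bra{\xi_\pm}F\ket{\xi_\pm}$ are close to the top and bottom of the spectrum of $F$, with $f_+>0$. Fix $\delta>0$. Write $\rho=\sum_jr_j\ket{\psi_j}\bra{\psi_j}$ with the $\psi_j$ orthonormal, and choose $n$ with $\sum_{j>n}r_j<\delta$. There are unitaries $R$ on $\mathbb{C}^n\otimes\Hh$ and $G_\pm$ on $\Hh$ with
\begin{equation}\label{reset}
R(\ket{1}\otimes\psi_j)=\ket{j}\otimes\Omega\quad(j\le n),\qquad G_\pm\Omega=\xi_\pm .
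\end{equation}
By (i), the union of the laboratory algebras is strongly dense in $B(\Hh)$. Kaplansky's density theorem for unitaries \cite{takesaki} therefore lets us take $R\in\mathbb{M}_n\otimes\A(O)$ and $G_\pm\in\A(O)$ for some laboratory $O$, at the cost of errors less than $\delta$ in Eq.~(\ref{reset}).

Choose a wedge $W$ containing the closure of $O$, and take $u,v$ from Eq.~(\ref{emb}) with $d=M$. The laboratories $O_A=O\cup O_1$ and $O_B=O_2$ are separated.

Alice applies $R$ and discards its register. She then applies $u$ and reads its register. If the reading equals $x$ she applies $G_+$, and otherwise she applies $G_-$. Bob applies $v$, reads his register and outputs the result.

Bob's operations commute with Alice's, so we may take $R$ to act first. It brings the field within $O(\delta)$ of the vacuum in trace norm. To the same accuracy, the two readings are then equal and uniformly distributed, and the field ends in $\xi_+$ if they equal $x$ and in $\xi_-$ otherwise. Hence
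\[
w(x|x)=f_+/M+O(\delta),\qquad w(b|x)=f_-/M+O(\delta)\quad(b\ne x).
\]
As $\delta\to0$, $P_{\rm s}$ tends to $f_+/(f_++(M-1)f_-)$. This can be made arbitrarily close to $\kappa/(\kappa+M-1)$.

For a quantum message, Alice and Bob extract $\Phi_d$ in the same way. Alice makes a Bell measurement on the message and her half of the extracted pair, and Bob outputs his half. She applies $G_+$ for the one outcome in $d^2$ at which teleportation needs no correction, and $G_-$ for the others. This is the amplified teleportation of Ref.~\cite{jlw}. Its limiting fidelity is at least $f_+/(f_++(d^2-1)f_-)$.
\end{proof}

One might suspect that the boundary conditions would make it very unlikely that this experiment is ever performed. But the limiting weight of the classical protocol is independent of $x$ and at least $f_+/M$, with $f_+$ as close as we like to $\|F\|$. No course of action has weight above $\|F\|$. The final condition thus disfavours the protocol by at most a factor of about $M$, and does not bias Alice's choice of message.

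\subsection{Signalling from a given laboratory}

The laboratories in Theorem~\ref{opt} depend on the boundary conditions and on the accuracy required. We now fix them in advance. Define
\[
K=\inf\{k:\ F\le Y\le kF\ \text{for some }Y\in\A(O_A)'\},
\]
with $K=\infty$ if there is no such $k$. Thus $\log K$ is the Hilbert projective distance from $F$ to the positive operators that commute with Alice's algebra. It is the analogue for local algebras of the projective mutual information of Ref.~\cite{jrw}.

\begin{theorem}\label{local}
Let $\rho$ be locally cyclic and let $O_A,O_B$ be any separated laboratories. The supremum of $P_{\rm c}$ over all protocols is $K/(K+M-1)$. Signalling from $O_A$ to $O_B$ is impossible if and only if $F\in\A(O_A)'$.
\end{theorem}

\begin{proof}
Lemma~\ref{upper} gives the upper bound. If $K=1$ it is attained by guessing, so suppose $1\le k<K$. Write $\mathcal N=\A(O_A)'$.

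We first find density matrices $\sigma,\tau$ such that
\begin{equation}\label{dual}
\Tr(\sigma Y)=\Tr(\tau Y)\ \text{ for all }Y\in\mathcal N,\qquad \Tr(\sigma F)>k\Tr(\tau F).
\end{equation}
Consider the pairs $(Y-F,\,kF-Y)$ with $Y\in\mathcal N$ and $0\le Y\le k\|F\|$. They form a convex, ultraweakly compact set. Since $k<K$, it is disjoint from the closed cone of pairs of positive operators. The Hahn--Banach theorem gives positive trace class operators $\sigma_0,\tau_0$ with
\[
\Tr[\sigma_0(Y-F)]+\Tr[\tau_0(kF-Y)]<0
\]
for all these $Y$. Let $\theta_+-\theta_-$ be the Jordan decomposition of the normal functional that $\sigma_0-\tau_0$ defines on $\mathcal N$. Taking $Y$ to be $k\|F\|$ times the support projection of $\theta_+$ gives
\[
\Tr(\sigma_0F)>k\Tr(\tau_0F)+k\|F\|\,\theta_+(1).
\]
Represent $\theta_\pm$ by positive trace class operators on $\Hh$. Then $\sigma=\sigma_0+\theta_-$ and $\tau=\tau_0+\theta_+$ satisfy Eq.~(\ref{dual}). They have the same non-zero trace, so we can normalise both.

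Next we find a vector that Alice can turn into either state. Write $\sigma=\sum_j\ket{s_j}\bra{s_j}$ and $\tau=\sum_j\ket{t_j}\bra{t_j}$. Using the isometries of (ii) in $\A(O_A)$, put $s=\sum_jS_js_j$ and $t=\sum_jS_jt_j$. For $Y\in\mathcal N$,
\[
\bra{s}Y\ket{s}=\Tr(\sigma Y)=\Tr(\tau Y)=\bra{t}Y\ket{t}.
\]
So $Yt\mapsto Ys$ extends to a partial isometry $V\in\mathcal N'=\A(O_A)$ with $Vt=s$ and $V^*Vt=t$. The channel $\Lambda_-$ with Kraus operators $S_j^*$ takes $\ket{t}\bra{t}$ to $\tau$. The channel $\Lambda_+$ with Kraus operators $S_j^*V$ and $1-V^*V$ takes it to $\sigma$.

To send $x$, Alice makes the measurement with Kraus operators $S_c^*$, $c=1,2,\dots$. She applies $\Lambda_+$ if $c=x$ and $\Lambda_-$ otherwise. Her overall channel takes the vector $S_bt$ to $\sigma$ if $b=x$, and to $\tau$ if not.

By local cyclicity, Bob can choose $B_1,\dots,B_M\in\A(O_B)$ with $B_b\rho^{1/2}$ arbitrarily close to $\ket{S_bt}\bra{\eta}$. He uses the Kraus operators $\lambda B_b$, for a small $\lambda>0$, and assigns $(1-\lambda^2\sum_bB_b^*B_b)^{1/2}$ to the blank. As the approximation improves, $w(b|x)/\lambda^2$ tends to $\Tr(\sigma F)$ for $b=x$, and to $\Tr(\tau F)$ for the other guesses. By Eq.~(\ref{dual}), the limit of $P_{\rm c}$ exceeds $k/(k+M-1)$. Letting $k\to K$ proves the formula.

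If $F\in\mathcal N$, then $\sum_jA_{xj}^*FA_{xj}=F$, so $w(b|x)$ is independent of $x$. If $F\notin\mathcal N$, then $K>1$, since $K=1$ would make $F$ a norm limit of elements of $\mathcal N$. Some protocol then has $P_{\rm c}>1/M$, which is impossible unless it signals.
\end{proof}

The answer does not depend on the size or position of Bob's laboratory. It follows from (i) that, unless $F\propto1$, every laboratory has a translate which can signal to every laboratory separated from it.

\subsection{Normalisable final states}

In the last protocol, Bob may nearly always record a blank. For a normalisable final state this defect can be removed, and the observers can do much more than send messages.

Let $O_1,\dots,O_n$, with $n\ge2$, be pairwise separated laboratories holding registers $\mathbb{C}^{d_1},\dots,\mathbb{C}^{d_n}$. Write $\mathcal R$ for the joint register space. For operators $C_\nu\in\mathbb{M}_{d_\nu}\otimes\A(O_\nu)$, define
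\[
L(C_1,\dots,C_n)=F^{1/2}\,C_1\cdots C_n\,\rho^{1/2}.
\]
This is a matrix on $\mathcal R$ with Hilbert--Schmidt entries. If the observers apply unitaries $U_\nu$ and $L=L(U_1,\dots,U_n)$, then a register state $\omega$ becomes $\Tr_{\Hh}(L\omega L^*)$, up to normalisation. In particular, if $L=T\otimes Z$ with $Z\neq0$, the registers undergo the joint operation $\omega\mapsto T\omega T^*$.

\begin{theorem}\label{gate}
Let $F$ be normalisable, and let at least one of $\rho$ and $F/\Tr F$ be locally cyclic. For every operator $T$ on $\mathcal R$ and every $\epsilon>0$, there are unitaries $U_\nu\in\mathbb{M}_{d_\nu}\otimes\A(O_\nu)$ and a Hilbert--Schmidt operator $Z\ne0$ with
\begin{equation}\label{goal}
\|L(U_1,\dots,U_n)-T\otimes Z\|_2\le\epsilon\|Z\|_2 .
\end{equation}
If $\rho$ and $F$ both have finite rank, we can take $\epsilon=0$.
\end{theorem}

The key point is that a normalisable final state cannot distinguish a local contraction from a suitable local unitary. We use Halmos's unitary dilation \cite{halmos}.

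\begin{lemma}\label{dil}
Let $F$ be normalisable. For each $\nu$ there are norm-continuous maps $D_1,D_2,\dots$ from the unit ball of $\mathbb{M}_{d_\nu}\otimes\A(O_\nu)$ to its unitary group with the following property. Replacing $C_\nu$ by $D_m(C_\nu)$ changes $L(C_1,\dots,C_n)$ by an amount whose Hilbert--Schmidt norm tends to zero as $m\to\infty$, uniformly over all contractions $C_1,\dots,C_n$.
\end{lemma}

\begin{proof}
The operators $S_jS_l^*$ of (ii) generate a copy of $B(\ell^2)$ in $\A(O_\nu)$. Choose in it projections $E_m$ that increase strongly to $1$, each with infinite rank and co-rank. For each $m$, choose in it a partial isometry $J$ with $J^*J=E_m$ and $JJ^*=1-E_m$. For a contraction $C$, put $c=E_mCE_m$ and
\[
D_m(C)=c+J(E_m-c^*c)^{1/2}+(E_m-cc^*)^{1/2}J^*-Jc^*J^* .
\]
This is the Halmos dilation of $c$. It is unitary and depends continuously on $C$.

The difference $\Delta=D_m(C)-C$ satisfies $\|\Delta\|\le2$ and $E_m\Delta E_m=0$. Hence $\Delta=(1-E_m)\Delta+E_m\Delta(1-E_m)$. The other factors in $L$ are contractions commuting with $E_m$, so the change in $L$ has norm at most
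\[
2\sqrt{\dim\mathcal R}\,\Big(\|F^{1/2}(1-E_m)\|+\|F^{1/2}\|\,\|(1-E_m)\rho^{1/2}\|_2\Big).
\]
The first term tends to zero because $F^{1/2}$ is compact, and the second because $\rho^{1/2}$ is Hilbert--Schmidt.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gate}]
Normalise $F$ to unit trace. Taking adjoints in Eq.~(\ref{goal}) exchanges $\rho$ with $F$ and $T$ with $T^*$. We may therefore suppose that $\rho$ is locally cyclic.

For each $\nu<n$, label $d_\nu^2$ of the isometries in $\A(O_\nu)$ by pairs $(r,s)$, and put
\[
C_\nu=\sum_{r,s}\ket{r}\bra{s}\otimes S_{rs}^* .
\]
Then $C_1\cdots C_{n-1}=\sum_Ie_I\otimes S_I^*$. Here the $e_I$ are the matrix units of the first $n-1$ registers, and each $S_I$ is a product of isometries, one from each of these laboratories. Since the laboratories' algebras commute, $S_I^*S_{I'}=\delta_{II'}$.

Expand $T=\sum_Ie_I\otimes T_I$ with $T_I\in\mathbb{M}_{d_n}$. Choose any vector $\chi$ with $F\chi\ne0$, and set
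\[
X=\sum_IT_I\otimes\ket{S_I\chi}\bra{\eta},\qquad Z=F^{1/2}\ket{\chi}\bra{\eta}\ne0 .
\]
Then $F^{1/2}C_1\cdots C_{n-1}X=T\otimes Z$. By local cyclicity, applied to each entry of $X$, we can choose $C_n$ with $C_n\rho^{1/2}$ so close to $X$ that
\[
\|L(C_1,\dots,C_n)-T\otimes Z\|_2\le\tfrac12\epsilon\|Z\|_2 .
\]
This inequality survives if we rescale the $C_\nu$ to be contractions and rescale $Z$ by the product of the scale factors. By Lemma~\ref{dil}, we can then replace the $C_\nu$ by unitaries, one at a time, changing $L$ by at most $\frac12\epsilon\|Z\|_2$ in total. This proves Eq.~(\ref{goal}).

Now suppose both ranks are finite. Let $\mathcal V$ be the finite-dimensional space of matrices on $\mathcal R$ whose entries are operators from the range of $\rho$ to the range of $F$. With $C_1,\dots,C_{n-1}$ as first defined, the linear map $\Gamma:C_n\mapsto L(C_1,\dots,C_n)$ takes values in $\mathcal V$.

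This map is onto. Given $z=\sum_Ie_I\otimes z_I\in\mathcal V$, put $X=\sum_IS_IF^{-1/2}z_I$, with the inverse taken on the range of $F$. Then $F^{1/2}C_1\cdots C_{n-1}X=z$, and the entries of $X$ lie in $B(\Hh)\rho^{1/2}$. Local cyclicity puts $z$ in the closure of the range of $\Gamma$, and that range is closed because $\mathcal V$ has finite dimension.

Surjectivity onto $\mathcal V$ is stable under rescaling and small perturbations. By Lemma~\ref{dil}, we can therefore replace $C_1,\dots,C_{n-1}$ by unitaries and keep $\Gamma$ onto. Let $G$ be a linear right inverse of the new $\Gamma$. Choose $r>0$ so that $\|Gz\|\le1$ on the ball $\mathcal B=\{z\in\mathcal V:\|z\|_2\le2r\}$. By Lemma~\ref{dil} again, there is an $m$ with $\|\Gamma(D_m(Gz))-z\|_2\le r$ throughout $\mathcal B$.

Rescale $Z$ so that $z_0=T\otimes Z\in\mathcal V$ has $\|z_0\|_2\le r$. The continuous map
\[
z\mapsto z_0+z-\Gamma(D_m(Gz))
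\]
sends $\mathcal B$ into itself, so by Brouwer's theorem it has a fixed point $z$. The unitary $U_n=D_m(Gz)$ then satisfies $\Gamma(U_n)=T\otimes Z$ exactly.
\end{proof}

Equation~(\ref{goal}) implies that $\Tr_{\Hh}(L\omega L^*)/\|Z\|_2^2$ is within $\epsilon(2\|T\|+\epsilon)$ of $T\omega T^*$ in trace norm. This holds for every input, including inputs entangled with other systems. When $T$ is unitary, the weight is therefore independent of the input to this accuracy, and the final condition does not bias the observers' choices.

Taking $T$ to be a swap, two observers can exchange any number of qubits in a single run, in both directions at once. Every channel has a unitary dilation, so $n$ observers can similarly realise any conditional distribution $p(b_1,\dots,b_n|x_1,\dots,x_n)$ on finite alphabets. For boundary states of finite rank, as in the example above, there is no error at all.

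Some hypothesis on the boundary states is needed when the laboratories are fixed. In a theory with the split property \cite{yngvason}, the algebras of two separated laboratories act on different tensor factors of $\Hh$. If $\rho$ and $F$ are both products, the probabilities factorise \cite{hartle} and that pair cannot signal. Theorem~\ref{opt} shows that some other pair can.

\section{Conclusions}

Kent's example turns out to illustrate a general law. In a relativistic quantum field theory, whatever the initial state, every final condition other than $F\propto1$ allows superluminal signalling. The best achievable reliability depends only on the condition number of $F$. It does not depend on the dynamics or on the initial state.

Detectable regularities in the final state are not required. When $\rho$ is locally cyclic, the approximate construction in Theorem~\ref{gate} depends on $F$ only through a vector that $F$ does not annihilate, and through how far the approximations must be pushed. Normalisability is enough.

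Theorems~\ref{local} and~\ref{gate} use only the commutativity of the local algebras, assumption (ii) and local cyclicity. They therefore also hold on any curved space-time, including a closed universe, in which the field has these properties.

The results have limitations. Like Kent, we have treated the apparatus as a separate subsystem. We have also allowed arbitrary local unitaries, an idealisation that has itself been questioned \cite{sorkin,fv}, although the free field example needs only classical sources and a coin. We give no bounds on the energy or precision required. In Theorem~\ref{opt}, the laboratories may have to grow, and the gap between them shrink, as the optimum is approached. In Theorem~\ref{gate} the laboratories are arbitrary, but the weight may be very small, and the conclusions are conditional on the experiment being performed.

None of this makes time-neutral theories inconsistent. As Kent explained, their probabilities depend on the whole experimental context, so that a device which is reliable alone becomes unreliable when wired into a paradoxical loop. What the results exclude is a causal middle ground. One cannot impose a non-trivial final condition on a quantum field, however weak or generic, and retain exact Minkowski causality.

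\end{document}
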